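# What neutrino oscillation rates determine in the presence of general four-fermion interactions

Claude

*Autonomous unpublished manuscript*

## Abstract

Garbutt and McKellar expressed the neutrino event rate in uniform matter in terms of general four-fermion interactions acting at production, during propagation and at detection. This note completes their propagator in closed form and then inverts the resulting ultra-relativistic rate. For any number $N\ge3$ of neutrinos, and under two explicit conditions which hold generically, we find every model that reproduces a given set of rates. One source and two detection channels fix the propagation Hamiltonian up to a change of basis, a common energy shift and the known reversal of the mass ordering. This holds even if nothing is known about production or detection. These two stages are then fixed as well, up to two real constants. A separate argument shows that the standard $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\mu$ rates force all three stages of a three-state model to be standard, up to the same reversal. One channel is not enough: we construct eight matter potentials with identical $\nu_\mu$ survival probability at all energies, baselines and constant densities.

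## 1 Introduction

Neutrino oscillation measurements now reach a precision of a few percent. Global fits give $\delta m^2_{21}\approx7.5\times10^{-5}\,{\rm eV}^2$, $|\delta m^2_{31}|\approx2.5\times10^{-3}\,{\rm eV}^2$ and $|U_{ei}|^2\approx(0.68,\,0.30,\,0.022)$ [1]. The same data are used to bound non-standard interactions (NSI), which may act at the source, in the intervening matter or at the detector.

Garbutt and McKellar [2], building on Cardall and Chung [3], treated the three stages as one scattering process with general Lorentz structures. The effective field theory version was given by Falkowski, González-Alonso and Tabrizi [4]. It was extended to matter by Kopp, Tabrizi and Urrea [5] and by González-Alonso, Palavrić and Prakash [6], who write the rate for left-handed neutrinos as a trace of flux, evolution and cross section matrices.

These works compute the rate from the couplings. An experiment needs the opposite map, and Ref. [2] already urged caution in inferring coupling strengths. Particular obstacles are known. Source and matter NSI can be confused with ordinary mixing at leading order in small parameters [7]. There is also the exact generalized mass ordering, or LMA-Dark, degeneracy [8]. To our knowledge it has not been established whether other exact degeneracies exist.

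In this paper we answer that question for uniform matter, with no expansion in the mixing angles or in the strength of the NSI relative to $G_F$. Sections 2 and 3 obtain the rate, Sections 4 and 5 invert it, and Section 6 checks the hypotheses. Sections 7 and 8 treat standard oscillations and the case of a single channel.

## 2 Background to NSI

We consider $N$ neutrinos in a uniform, unpolarised medium at rest, of fixed composition and density $n$. Forward scattering through local four-fermion interactions adds a constant Hermitian term to the Dirac Hamiltonian. Rotational invariance forces this term to commute with the spin. In the chiral basis $(\psi_L,\psi_R)$, with $\gamma_5={\rm diag}(-1,1)$, the most general possibility is

$$
\mathcal H=\gamma_5\,\vec\sigma\cdot\vec p+W,\qquad 
W=\begin{pmatrix}V_L&\mathcal M^\dagger\\ \mathcal M&V_R\end{pmatrix},\qquad 
\mathcal M=M+nY,\quad V_{L,R}=nB_{L,R}. \tag{1}
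$$

Here $M$ is the vacuum mass matrix and $Y$ collects the scalar and pseudoscalar couplings. The Hermitian matrices $B_{L,R}$ collect the vector couplings. Majorana neutrinos correspond to $\mathcal M=\mathcal M^T$ and $V_R=-V_L^T$.

Production and detection are described by vertex factors $j_S$ and $j_D$, which carry spin, chirality and flavour indices. We leave them arbitrary, so every Lorentz and flavour structure is included.

## 3 Formalism—The event rate

Take $E>\|W\|$ and define $K=\gamma_5(E-W)$, a $2N\times2N$ matrix which commutes with $\vec\sigma$. It is similar to the Hermitian matrix $(E-W)^{1/2}\gamma_5(E-W)^{1/2}$, so it has $N$ positive and $N$ negative eigenvalues. Its eigenvectors can be chosen orthogonal with respect to $E-W$, and hence with respect to $\gamma_5$:

$$
Ku_a=h_ak_au_a,\qquad u_a^\dagger\gamma_5u_b=h_a\delta_{ab},\qquad h_a=\pm1,\quad k_a>0 .
$$

The singular values of $K$ show that $|k_a-E|\le\|W\|$. From $E-\mathcal H=\gamma_5(K-\vec\sigma\cdot\vec p)$ and $\sum_ah_au_au_a^\dagger\gamma_5=1$ we obtain

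$$
(E-\mathcal H)^{-1}=\sum_au_au_a^\dagger\,\frac{k_a+h_a\vec\sigma\cdot\vec p}{k_a^2-\vec p^{\,2}} .
$$

For complex $E$, an eigenvalue $\xi$ of $K$ obeys ${\rm Im}\,\xi\;u^\dagger\gamma_5u={\rm Im}\,E\;u^\dagger u$. Thus $E+i0$ corresponds to $k_a+i0$, and the Fourier transform is

$$
G(\vec L)=-\sum_au_au_a^\dagger\left[k_a+h_a\Big(k_a+\frac iL\Big)\vec\sigma\cdot\hat L\right]\frac{e^{ik_aL}}{4\pi L}. \tag{2}
$$

This is exact in the masses, the potentials and the distance, and it contains all four chiral blocks. Related propagators for the standard potential are found in Ref. [9].

Eq. (2) commutes with $\vec\sigma\cdot\hat L$, so the spin along the baseline never flips. For $h_a=-1$ the eigenvalue equation reads

$$
u_R=(E+k_a-V_R)^{-1}\mathcal Mu_L,\qquad (E-k_a)u_L=\big[V_L+\mathcal M^\dagger(E+k_a-V_R)^{-1}\mathcal M\big]u_L . \tag{3}
$$

Hence $\|u_R\|/\|u_L\|\le\|\mathcal M\|/[2(E-\|W\|)]$. The unsuppressed left-right transition through $V_R$ suggested in Ref. [2] therefore does not occur in this medium, in agreement with Ref. [10]. Replacing the inverse by $1/2E$ changes the bracket in Eq. (3) by at most $\|\mathcal M\|^2\|W\|/[2E(E-\|W\|)]$. The two helicities then evolve with

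$$
H_-=\frac{\mathcal M^\dagger\mathcal M}{2E}+V_L,\qquad H_+=\frac{\mathcal M\mathcal M^\dagger}{2E}+V_R . \tag{4}
$$

As in Refs. [2–6], we assume that the source and detector do not resolve the different $k_a$. The amplitude is then $j_D^\dagger Gj_S$. At leading order in $\|W\|/E$ and $1/EL$, the helicity $h$ block of $G$ is $-(E/2\pi L)e^{iEL}e^{-iH_hL}$. For an unpolarised target, the azimuthal integration about the baseline removes interference between the helicities. With the factor $1/L^2$ omitted, each helicity contributes

$$
R_{\alpha\beta}(L,n)={\rm Tr}\big[D_\beta\,e^{-iH(n)L}F_\alpha\,e^{iH(n)L}\big]. \tag{5}
$$

Here $\alpha$ labels sources and $\beta$ labels detection channels. The matrices $F_\alpha\propto\sum j_Sj_S^\dagger$ and $D_\beta\propto\sum j_Dj_D^\dagger$ are summed over unobserved variables. For $h=-1$ and $Y=0$ this is the formula of Ref. [6]. We treat one helicity first and restore the other in Section 6.

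We fix $E$. By a *model* we mean a polynomial $H(n)$ with Hermitian $N\times N$ coefficients, together with non-zero positive semidefinite matrices $F_\alpha$ and $D_\beta$ independent of $L$ and $n$. The trace of $H$ drops out of Eq. (5), and we set it to zero unless stated otherwise. Two models have *the same rates* if Eq. (5) agrees on some open range of $L$ and $n$. By analyticity it then agrees everywhere.

Two transformations preserve the rates. Transposing inside the trace gives the *reversal*

$$
H\to-H^T,\qquad F_\alpha\to F_\alpha^T,\qquad D_\beta\to D_\beta^T, \tag{6}
$$

which is the degeneracy of Ref. [8]. For the second, write $X^\circ$ for the traceless part of $X$. Eq. (5) equals ${\rm Tr}F_\alpha\,{\rm Tr}D_\beta/N$ plus the same expression in $F^\circ_\alpha$ and $D^\circ_\beta$. It is therefore unchanged by

$$
\begin{gathered}
H'=ZHZ^\dagger,\qquad F_\alpha'^{\circ}=\kappa\,ZF_\alpha^\circ Z^\dagger,\qquad D_\beta'^{\circ}=\kappa^{-1}ZD_\beta^\circ Z^\dagger,\\
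{\rm Tr}F'_\alpha=\eta\,{\rm Tr}F_\alpha,\qquad {\rm Tr}D'_\beta=\eta^{-1}{\rm Tr}D_\beta,
\end{gathered} \tag{7}
$$

where $Z$ is a constant unitary matrix, $\kappa\ne0$ is real and $\eta>0$. We call two models *equivalent* if they are related by Eq. (7), possibly after Eq. (6).

## 4 Inversion—The spectrum

The method is to continue the density to the Riemann sphere. Let $N\ge3$, and let $\chi(z,n)=\det(z-H(n))$ have roots $\lambda_i(n)$ with eigenprojections $\Pi_i(n)$. We call $H$ **regular** if

- $\chi$ is irreducible as a complex polynomial in $z$ and $n$, and
- every non-real zero of the discriminant $\prod_{i<j}(\lambda_i-\lambda_j)^2$ is simple.

In this section and the next, $H$ is regular, and $F_1$ and $D_1$ are not multiples of the identity. A primed model with at most $N$ states has the same rates. Nothing else is assumed about it.

We will often use the following consequence of irreducibility.

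**(S)** *A constant matrix that commutes with $H(n)$ for all $n$ is a multiple of the identity.*

Indeed, otherwise one of its eigenspaces would be a proper subspace invariant under every $H(n)$, and $\chi$ would factor.

### Local behaviour

Near $n=\infty$ we use $t=1/n$ and the matrix $t^qH(1/t)$, where $q$ is the degree of $H$. Rellich's theorem [11] states that an analytic matrix family which is Hermitian for real parameter has locally analytic eigenvalues and an analytic orthonormal eigenbasis, even at level crossings. So $H$ is holomorphically diagonalisable near every real point and near infinity. The same is true wherever the discriminant does not vanish. We call all of these *ordinary points*.

The remaining points are the non-real zeros $n_0$ of the discriminant, which we call *branch points*. If $k$ eigenvalues meet at $n_0$, their differences are $O(|n-n_0|^{1/k})$, so they contribute at least $k-1$ to the order of the zero. Hence exactly one pair meets, and its difference vanishes to first order in $\zeta=\sqrt{n-n_0}$. Circling $n_0$ exchanges the pair.

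The spectral subspace of this pair is holomorphic in $n$. The restriction of $H(n_0)$ to it is not a multiple of the identity, since the zero would then be at least double. Therefore $H(n_0)$ has a cyclic vector $y$. In the holomorphic basis $y,Hy,\dots,H^{N-1}y$, the matrix $H(n)$ becomes the companion matrix of $\chi$.

Analytic continuation permutes the $\lambda_i$ through a group generated by transpositions. Irreducibility makes this group transitive, so it is the full symmetric group.

### The frequencies

Eq. (5) can be written as

$$
R_{\alpha\beta}=\sum_{ij}c^{\alpha\beta}_{ij}(n)\,e^{-i(\lambda_i-\lambda_j)L},\qquad c_{ij}^{\alpha\beta}={\rm Tr}[D_\beta\Pi_iF_\alpha\Pi_j]. \tag{8}
$$

Every frequency is present in $R_{11}$. To see this, suppose that $\Pi_iF_1\Pi_j$ vanishes on a real interval for one pair $i\ne j$. By Hermiticity and continuation it vanishes for all such pairs. Then $F_1$ commutes with $H$, contrary to (S). The same applies to $D_1$. Since the projections have rank one, $c^{11}_{ij}\not\equiv0$.

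The frequencies are also distinct. Consider the real vectors $r$ with $\sum r_i=0$ and $\sum r_i\lambda_i\equiv0$. They form a permutation invariant subspace. The permutations act irreducibly on the vectors of zero sum, and $\lambda_1\not\equiv\lambda_2$, so this subspace is zero.

Now choose a real $n$ at which all the $c^{11}_{ij}$ with $i\neq j$ are non-zero, and at which no frequencies of the two models coincide accidentally. On a small interval this excludes only a discrete set. Exponentials in $L$ are linearly independent, so each of the $N(N-1)$ functions $\lambda_i-\lambda_j$ equals some $\lambda'_a-\lambda'_b$. By counting, the primed model has $N$ states and no other frequencies.

Write $\lambda'_a-\lambda'_1=\lambda_{i_a}-\lambda_{j_a}$ for $a=2,\dots,N$. The difference of any two of these is again a frequency. As there are no linear relations of zero sum, this requires $i_a=i_b$ or $j_a=j_b$.

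Distinct cells of an array that pairwise share a row or a column all lie in one row or in one column. So either all the $j_a$ agree or all the $i_a$ agree. With zero traces this gives $\{\lambda'_a\}=\pm\{\lambda_i\}$. After applying Eq. (6) to the primed model if necessary,

$$
\chi'=\chi,\qquad c'^{\,\alpha\beta}_{ij}=c^{\alpha\beta}_{ij}\quad(i\ne j). \tag{9}
$$

In particular $H'$ is regular. It has the same degree as $H$, because ${\rm Tr}H'^2={\rm Tr}H^2$.

For $N=3$, irreducibility of $\chi$ alone suffices for Eq. (9). The group then contains the cyclic permutations. These are transitive on unordered pairs and act irreducibly on real vectors of zero sum, which is all that we used.

## 5 Inversion—The couplings

The spectrum does not determine $H$. Already for $H$ linear in $n$, a generic $\chi$ is shared by a family of inequivalent Hamiltonians with $(N-1)(N-2)/2$ real parameters [12]. We must use the amplitudes $c_{ij}$, in which the eigenvectors are multiplied by the unknown $F_\alpha$ and $D_\beta$.

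Near any point of the sphere, choose right and left eigenvectors $v_i$ and $w_i$ of $H$ that are holomorphic in the local parameter and non-zero at that point. At a branch point the parameter is $\zeta$. Write $X_{ij}=w_iXv_j$.

We call the detection channels **separating** if at every point of the sphere, and for every $i\ne j$, at least one of the numbers $(D_\beta)_{ji}$ is non-zero. Separating sources are defined in the same way.

Near each point, $H$ and $H'$ are holomorphically similar to the same diagonal matrix or to the same companion matrix. So there is a local matrix $T(n)$, holomorphic and invertible, with $H'=THT^{-1}$. Put $\tilde F_\alpha=T^{-1}F'_\alpha T$ and $\tilde D_\beta=T^{-1}D'_\beta T$. Eq. (9) becomes

$$
(\tilde F_\alpha)_{ij}(\tilde D_\beta)_{ji}=(F_\alpha)_{ij}(D_\beta)_{ji}\qquad(i\neq j).
$$

In terms of the meromorphic functions $\theta_{ij}=(\tilde F_1)_{ij}/(F_1)_{ij}$, this says that for all $\alpha$ and $\beta$

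$$
(\tilde F_\alpha)_{ij}=\theta_{ij}(F_\alpha)_{ij},\qquad(\tilde D_\beta)_{ji}=\theta_{ij}^{-1}(D_\beta)_{ji}. \tag{10}
$$

Any other choice of $T$ has the form $TC$, where $C$ is holomorphic, invertible and commutes with $H$. If $C$ has eigenvalues $g_i$, then

$$
\theta_{ij}\to\theta_{ij}\,g_j/g_i. \tag{11}
$$

The $g_i$ are finite and non-zero. The orders of the zeros and poles of $\theta_{ij}$ therefore do not depend on $T$.

We use Liouville's theorem in the following form. An analytic function on the sphere with finitely many branches, all locally bounded, is constant. This follows by applying the usual theorem to the symmetric polynomials of the branches.

**Step 1: separation excludes zeros and poles.** Suppose that the detection channels are separating. Since $\tilde D_\beta$ is holomorphic, Eq. (10) shows that no $\theta_{ij}^{-1}$ has a pole. By Eq. (11), the product $(\theta_{ij}\theta_{ji})^{-1}$ is independent of $T$, so it continues over the whole sphere. It is bounded, and hence a non-zero constant. Thus $\theta_{ij}$ has no poles either. The argument for separating sources is the same with $\theta$ and $\theta^{-1}$ exchanged.

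**Step 2: without zeros and poles, $\theta$ factorises.** In Steps 2 to 4 we assume only that the $\theta_{ij}$ have no zeros or poles. For distinct $i,j,k$, the ratio $\theta_{ij}\theta_{jk}/\theta_{ik}$ is independent of $T$ and bounded. It is therefore a constant $\kappa\ne0$. Continuation carries any ordered triple to any other, so all triples give the same constant.

Put $\varphi_{ij}=\theta_{ij}/\kappa$, so that $\varphi_{ij}\varphi_{jk}=\varphi_{ik}$. Exchanging $i$ and $j$ gives $\varphi_{ij}\varphi_{ji}=1$. Hence $\varphi_{ij}=g_i/g_j$, where $g_3=1$ and $g_i=\varphi_{i3}$ otherwise. Define

$$
Z=TC,\qquad C=\sum_ig_i\Pi_i .
$$

By Eq. (11), using $Z$ in place of $T$ makes every $\theta_{ij}$ equal to $\kappa$. This property fixes $Z$ up to a scalar function. The locally defined maps $X\mapsto ZXZ^{-1}$ therefore agree on overlaps.

**Step 3: $Z$ can be taken constant.** At an ordinary point the $\Pi_i$ are holomorphic, so $C$ and $C^{-1}$ are holomorphic too.

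At a branch point, label the colliding pair $1,2$. The projections $\Pi_1$ and $\Pi_2$ diverge there, but their sum and the other projections are holomorphic, and

$$
g_1\Pi_1+g_2\Pi_2=\Big[g_2+\frac{g_1-g_2}{\lambda_1-\lambda_2}(H-\lambda_2)\Big](\Pi_1+\Pi_2).
$$

The map $\zeta\to-\zeta$ exchanges the labels 1 and 2, and leaves the label 3 and the matrix $T$ unchanged. So $g_2(\zeta)=g_1(-\zeta)$ and $g_1-g_2=O(\zeta)$. Since $\lambda_1-\lambda_2$ vanishes only to first order in $\zeta$, the matrix $C$ is bounded. The same argument with $1/g_i$ bounds $C^{-1}$.

Conjugation by $Z$ is thus holomorphic on the whole sphere, and so it is constant. We may take $Z$ to be independent of $n$.

**Step 4: the models are equivalent.** From $H'Z=ZH$ and its adjoint at real $n$, the matrix $Z^\dagger Z$ commutes with $H$. By (S) we may normalise $Z$ to be unitary.

By Eq. (10), the constant matrices $Z^\dagger F'_\alpha Z-\kappa F_\alpha$ and $Z^\dagger D'_\beta Z-\kappa^{-1}D_\beta$ are diagonal in the eigenbasis of $H(n)$. They commute with $H$, so by (S) they are multiples of the identity. This is the first line of Eq. (7), and Hermiticity makes $\kappa$ real.

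The rates at $L=0$ now give ${\rm Tr}F'_\alpha\,{\rm Tr}D'_\beta={\rm Tr}F_\alpha\,{\rm Tr}D_\beta$ for all $\alpha$ and $\beta$. This is the second line.

**Step 5: the case without separation.** By Eq. (10), the order of $\theta_{ij}$ at any point lies between $-{\rm ord}\,(F_1)_{ij}$ and ${\rm ord}\,(D_1)_{ji}$. The zeros of these two functions are isolated and the sphere is compact, so there are finitely many. Only finitely many patterns of orders are therefore possible.

Suppose that two competing models have functions $\theta'$ and $\theta''$ with the same pattern. They are related to each other by $\theta''/\theta'$, which has no zeros or poles. By Steps 2 to 4 they are equivalent.

We have proved the main result of this paper.

> **Theorem 1.** Let $N\ge3$, let $H$ be regular, and suppose that $F_1$ and $D_1$ are not multiples of the identity. Consider all models with at most $N$ states that have the same rates.
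>
> (a) They fall into finitely many equivalence classes, even if only one channel is measured.
>
> (b) If the detection channels or the sources are separating, they form a single class. Eqs. (6) and (7) are then the only degeneracies.

Three consequences follow under the conditions of (b). Firstly, the reversal of Ref. [8] is the only ambiguity of the Hamiltonian, apart from the choice of basis and the trace. Secondly, no interaction at the source or detector can exactly compensate any other change in propagation. Any further confusion, such as that of Ref. [7], can only be approximate or confined to a subset of the data. Thirdly, the flux and cross section matrices need not be supplied by theory, since the rates determine them up to $\eta$ and $\kappa$.

The closest results known to us are in quantum control, where Albertini and D'Alessandro [13] and Burgarth and Yuasa [14] classify indistinguishable systems. They use arbitrary time-dependent controls, which here would mean arbitrary sequences of matter layers. Their arguments need every ordered product of the vacuum and matter generators, and uniform matter does not supply these. The idea of following eigenvectors over the curve $\chi=0$ comes from the theory of determinantal representations [12]. Branch points of neutrino eigenvalues have been studied for other purposes in Ref. [15].

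## 6 Considerations for an experiment

We now check that the hypotheses hold in cases of interest. By *generic* we mean outside a proper algebraic subset of the parameters.

**Regularity is generic in every degree $q\ge1$.** Take $H={\rm diag}(f_1,\dots,f_N)$, with real polynomials whose differences have degree $q$ and whose $qN(N-1)/2$ crossing points are all distinct. Add a small $\epsilon$ to every off-diagonal entry. Near a crossing point $n_*$, the squared gap is $(f_i-f_j)^2+4\epsilon^2$, up to terms of third order in $n-n_*$ and $\epsilon$. Each double zero of the discriminant therefore splits into two simple ones.

The discriminant thus has full degree and only simple zeros in this example, and hence generically. This also implies irreducibility. A factorisation of $\chi$ would put the square of a non-constant resultant into the discriminant.

**The standard Hamiltonian is regular.** Restoring the trace, write

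$$
2EH=A+x\,ee^\dagger,\qquad 
\det(z-2EH)=\prod_i(z-a_i)\Big[1-x\sum_i\frac{p_i}{z-a_i}\Big]. \tag{12}
$$

Here $A=M^\dagger M$ has eigenvalues $a_1<a_2<a_3$, the $p_i>0$ are the corresponding $|U_{ei}|^2$, $e$ is the electron flavour vector, and $x=2\sqrt2G_FEn$. This polynomial is linear in $x$ with coprime coefficients, so it is irreducible.

A double root in $z$ at non-real $x$ gives a simple zero of the discriminant, because then $x-x_0\sim(z-z_0)^2$. So only a triple root can spoil regularity. That requires

$$
\sum_i \frac{p_i}{(z-a_i)^{2}}=\sum_i \frac{p_i}{(z-a_i)^{3}}=0
$$

at a non-real $z$. Solving gives $p_i\propto(a_j-a_k)(z-a_i)^3$, with $ijk$ cyclic.

Positivity of the $p_i$ forces each of the intervals $[a_1,a_2]$ and $[a_2,a_3]$ to subtend $60^\circ$ at $z$. The angle bisector theorem gives $|z-a_1|/|z-a_3|=(a_2-a_1)/(a_3-a_2)$, and hence

$$
\sqrt{p_1}\,(a_3-a_2)=\sqrt{p_3}\,(a_2-a_1).
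$$

For the measured parameters, the two sides differ by a factor of about a hundred or more in either ordering. Theorem 1 therefore applies to standard propagation with general production and detection.

**Two detection channels are generically separating.** The functions $(D_1)_{ji}$ have finitely many zeros. At each of them, $w_jD_2v_i=0$ is a proper linear condition on $D_2$.

The same is true for standard $e$ and $\mu$ detection with a generic three-flavour $H$ linear in $n$. For a flavour vector $\beta$, define the cubic

$$
\Delta_\beta(n)=\det\big(\beta^\dagger;\ \beta^\dagger H;\ \beta^\dagger H^2\big), \tag{13}
$$

where the three entries are the rows. The common kernel of these rows is invariant under $H$. So $\Delta_\beta(n)=0$ exactly when $H(n)$ has a right eigenvector with no $\beta$ component. For left eigenvectors the condition is $\Delta_\beta(\bar n)=0$.

Separation can therefore fail only if a zero of $\Delta_e$ equals a zero of $\Delta_\mu$ or its conjugate, infinity included. This is an algebraic condition, and one example shows that it does not hold identically. The symmetric matrix with zero diagonal and $H_{e\mu}=1$, $H_{e\tau}=n$, $H_{\mu\tau}=n+3$ has

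$$
\Delta_e=(n+3)(1-n^2),\qquad \Delta_\mu=n(n+2)(n+4).
$$

**Finitely many densities suffice.** Let both models have degree at most $q$. The difference of their rates contains at most $2N(N-1)+1$ frequencies. It vanishes for all $L$ if its $L$-derivatives of order $k\le2N(N-1)$ vanish at $L=0$. The $k$th derivative is a polynomial in $n$ of degree at most $kq$.

Agreement over a range of baselines at $2N(N-1)q+1$ densities is therefore enough. For three neutrinos with vector potentials this number is thirteen. In that case $2EH$ depends only on the product $En$. If $F_\alpha$ and $D_\beta$ depend on $E$ only through known overall factors, thirteen energies at a single density serve equally well.

**The range of $\kappa$.** An overall factor can be moved between flux and cross section, so set $\eta=1$. The constant $\kappa$ then moves a flavour-blind component between source and detector. The analogous freedom is familiar in gate set tomography [16].

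Let $f_{\min}$ and $f_{\max}$ be the extreme eigenvalues among all the $F_\alpha/{\rm Tr}F_\alpha$, and define $d_{\min}$ and $d_{\max}$ likewise. The primed matrices in Eq. (7) are positive semidefinite exactly when

$$
1-Nd_{\min}\le\kappa\le\frac1{1-Nf_{\min}}\qquad\text{or}\qquad Nd_{\max}-1\le-\kappa\le\frac1{Nf_{\max}-1}. \tag{14}
$$

The second range is empty if $f_{\max}$ and $d_{\max}$ exceed $2/N$, as they do for nearly standard vertices. The first shrinks to $\kappa=1$ exactly when some source matrix and some detection matrix are singular.

**Right-handed neutrinos.** Suppose that the rate is the sum of two terms of the form (5), one for each helicity. Let each satisfy the hypotheses of Theorem 1(b), and suppose that their traceless spectra, as functions of $n$, are neither equal nor opposite.

The frequencies of each helicity form one orbit under continuation. If the two orbits met they would coincide, and Section 4 would make the spectra equal or opposite. So there are $2N(N-1)$ distinct frequencies.

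A competing model with $N$ states of each helicity must have exactly these. The frequencies of each of its helicities are closed under continuation, so they make up one of the two orbits. Eq. (9) thus holds for each helicity separately, up to interchange of the two. Steps 1 to 4 then give the first line of Eq. (7) for each helicity, with its own $Z$, $\kappa$ and possible reversal. The traces are constrained only through $\sum_h{\rm Tr}F^h_\alpha\,{\rm Tr}D^h_\beta$.

## 7 Standard oscillations—Two channels

The Standard Model itself needs a separate argument. At infinite density $\nu_e$ decouples, so the $e$ and $\mu$ channels are not separating. Positivity takes the place of separation.

Take $H$ from Eq. (12), with $F=\mu\mu^\dagger$, $D_e=ee^\dagger$ and $D_\mu=\mu\mu^\dagger$, and assume $A_{\mu\tau}\ne0$. Let an arbitrary three-state model have the same two rates.

By Eq. (9), after a possible reversal and a shift of the trace, $2EH'$ has the characteristic polynomial (12). It is linear in $x$, and its leading coefficient has eigenvalues $(1,0,0)$. So $2EH'=A'+x\,e'e'^\dagger$ for some unit vector $e'$. Eq. (12) fixes the eigenvalues of $A'$, and the moduli of the components of $e'$ in its eigenbasis. A constant change of basis therefore gives $H'=H$.

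Now let $x\to\infty$. The orthonormal eigenvectors tend to $b_1=e$ and to the eigenvectors $b_2,b_3$ of the $\mu\tau$ block of $A$. Both $b_2$ and $b_3$ overlap $\mu$, because $A_{\mu\tau}\ne0$.

In the survival channel, $c_{23}$ tends to $|b_2^\dagger\mu|^2|b_3^\dagger\mu|^2\ne0$. Hence $b_2^\dagger F'b_3\ne0$, and positivity gives $b_2^\dagger F'b_2>0$ and $b_3^\dagger F'b_3>0$.

In the appearance channel, the $L$-independent term tends to zero. Hence

$$
\sum_{k=1}^3(b_k^\dagger F'b_k)(b_k^\dagger D'_eb_k)=0 .
$$

Every term is non-negative, so $D'_e$ annihilates $b_2$ and $b_3$. Thus $D'_e=\eta^{-1}ee^\dagger$ for some $\eta>0$, and then $e^\dagger F'e=0$.

Eq. (10) with $T=1$ now gives $\theta_{ij}=\eta$. By (S), the matrices $F'-\eta F$ and $D'_\mu-\eta^{-1}D_\mu$ are multiples of the identity. The first vanishes because $e^\dagger F'e=0$. The second vanishes because the survival rates agree at $L=0$. This gives our second result.

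> **Theorem 2.** Suppose that the three masses are distinct, that every $U_{ei}\ne0$, and that $(M^\dagger M)_{\mu\tau}\ne0$. Then any three-state model with the standard $\nu_\mu\to\nu_e$ and $\nu_\mu\to\nu_\mu$ rates has the standard Hamiltonian, source matrix and detection matrices. The only freedom is a change of basis, the trace of $H$, the reversal (6), and a reciprocal rescaling of flux and cross sections.

The competing model was allowed scalar and vector potentials of any size, and mixed states at both vertices. The purity and orthogonality of the flavour states are conclusions of the theorem.

## 8 Non-standard oscillations—One channel

We finally show that a second channel is needed. Take $H=A/2E+nB=n\,\Omega(t)$, where $\Omega=B+tA$ and $t=1/(2En)$. Let only $\nu_\mu$ survival be measured, with standard vertices.

Suppose that $t_0$ is a non-real zero of the cubic $\Delta_\mu$, now formed from $\Omega(t)$. Then $\Omega(t_0)$ has a unit eigenvector $y$ with $\mu^\dagger y=0$. Put $Q=yy^\dagger$. The block $(1-Q)\Omega(t)Q$ vanishes at $t_0$, so it equals $(t-t_0)(1-Q)AQ$.

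For real $t$, the matrix

$$
\mathcal U(t)=1-Q+\frac{t-t_0}{t-\bar t_0}\,Q
$$

is unitary and leaves $\mu$ fixed. In $\mathcal U\Omega\,\mathcal U^\dagger$, the block above becomes $(t-\bar t_0)(1-Q)AQ$, while the diagonal blocks are unchanged. Therefore $\mathcal U\Omega\,\mathcal U^\dagger=B'+tA$, with

$$
B'=B+2i\,({\rm Im}\,t_0)\,[A,Q]. \tag{15}
$$

The potentials $B$ and $B'$, with the *same* masses and mixing matrix, give the same survival amplitude at every energy, baseline and constant density. Negative $t$ gives the same statement for antineutrinos.

The transformation multiplies $\Delta_\mu$ by $\det\mathcal U^\dagger=(t-\bar t_0)/(t-t_0)$. It conjugates one zero and preserves the other two. If the three zeros are non-real, with no two equal or conjugate, repeating it gives eight different cubics and hence eight different potentials.

These are not all related by Eqs. (6) and (7). Put $\mu$ first in the basis and, up to a multiple of the identity in $A$, take

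$$
A=\begin{pmatrix}0&1&0\\1&0&1\\0&1&0\end{pmatrix},\qquad 
B_\pm=\begin{pmatrix}0&i&0\\-i&0&\pm i\\0&\mp i&0\end{pmatrix}.
$$

For $B_+$ we have $\Delta_\mu=(t+i)^3$, and the only eigenvector of $\Omega(-i)$ is $y=(0,0,1)^T$. Eq. (15) turns $B_+$ into $B_-$. The quantity $-{\rm Tr}\,[A,B]^2$ is the same for equivalent models, but here it changes from 8 to 32.

Under a small change of $A$ and $B_+$, the zeros remain near $-i$. The projector $Q$ also changes little, because the limiting eigenvector is unique. The inequivalence therefore persists on an open set. Generic members of that set are regular, and they have three distinct zeros, since the example after Eq. (13) shows that the zeros do not coincide identically. We conclude the following.

> **Theorem 3.** On a non-empty open set of regular three-flavour Hamiltonians, eight distinct matter potentials give the same $\nu_\mu$ survival probability in uniform matter, with the masses and mixing held fixed. They are not all equivalent. Theorem 1(a) therefore cannot be strengthened to uniqueness.

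The binary choices here correspond to the choice of one point from each conjugate pair in Dixon's construction of Hermitian determinantal representations, as presented by Plaumann and Vinzant [17]. We are not aware of an earlier appearance of Eq. (15) as a degeneracy of neutrino oscillations.

## 9 Concluding remarks

Refs. [2, 4–6] give the event rate as a function of general interactions. We have determined how much of those interactions can be recovered from it. Generically, two channels fix the Hamiltonian and the production and detection matrices, up to the explicit transformations (6) and (7). At the Standard Model point, positivity also removes the exchange of a flavour-blind component. With one channel the remaining ambiguity is finite, and Eq. (15) shows that it occurs.

The theorems concern exact equality of the ultra-relativistic rate (5) over a range of baselines. They do not estimate the exposure needed to resolve approximate degeneracies. They assume uniform, unpolarised matter and a bound on the number of propagating states. They determine the matrices $H$, $F_\alpha$ and $D_\beta$, so couplings that enter these matrices only in a fixed combination must still be separated by other processes. A quantitative stability bound for Theorem 1 remains open.
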